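# Sharp rates in the invariance principle for cross-covariance operators and Hilbert-space time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rice and Shum proved that the sequential empirical cross-covariance operator of two weakly dependent functional time series is within $o_P(1)$ of a Gaussian process. Under a weaker dependence assumption, we replace $o_P(1)$ by an explicit moment bound that is minimax optimal up to logarithms under polynomial eigenvalue decay. It follows from a Komlós–Major–Tusnády type coupling for Bernoulli shifts that is sharp, up to logarithms, in the sample size, the dimension, the number of moments and the rate of dependence. The coupling improves the known rates even for i.i.d. vectors.

## 1. Introduction

### 1.1 Setting

Let $H$ be a real separable Hilbert space with norm $|\cdot|$, and write $\|U\|_q=(E|U|^q)^{1/q}$. Let $(\epsilon_i)_{i\in\mathbb Z}$ be i.i.d. with law $\pi$. For $B\subset\mathbb Z$, let $E_B$ integrate out the innovations with indices outside $B$, so that $E_BE_{B'}=E_{B\cap B'}$. We assume that the probability space carries an independent uniform variable, so that couplings can be realized on it.

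**Condition $A(q,\gamma)$**, for $q>2$ and $\gamma>1/2$. The sequence $\xi_i=g(\epsilon_i,\epsilon_{i-1},\dots)\in H$ is centered, and
$$\|\xi_0\|_q\le1,\qquad \|\xi_0-E_{(-m,0]}\xi_0\|_q\le m^{-\gamma}\quad(m\ge1).$$

Up to constants, this is $L^q$-$m$-approximability [HK] with a polynomial rate. Put $S_k=S_k(\xi)=\sum_{i=1}^k\xi_i$. The long-run covariance $\Sigma=\lim n^{-1}\operatorname{Cov}(S_n)$ exists in trace norm (Section 2). Let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues, and set
$$\tau_d=\sum_{j>d}\lambda_j,\qquad \chi=\gamma-\tfrac12 .$$

For series $X_i,Y_i\in L^2[0,1]$ driven by the same innovations, let $C_{XY}$ be their cross-covariance and
$$\hat C(x)=\frac1n\sum_{i\le nx}(X_i-\bar X)\otimes(Y_i-\bar Y).$$
Let $D$ be the long-run covariance of $(X_i-EX_0)\otimes(Y_i-EY_0)$. For a centered Gaussian process $\mathcal G_n$ in $L^2[0,1]^2$ with covariance $\min(x,y)D$, put
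$$\mathcal R_n=\sup_{0\le x\le1}\Big|\sqrt n\Big(\hat C(x)-\frac{\lfloor nx\rfloor}nC_{XY}\Big)-\mathcal G_n(x)\Big|.$$
The main theorem of Rice and Shum [RS, Theorem 2.1] gives a coupling with $\mathcal R_n=o_P(1)$. It assumes that both centered series satisfy $A(p,\gamma)$ up to a constant, with $p>4$ and $\gamma>1$.

### 1.2 Previous results

Invariance principles in $H$ without rates are proved in [BHR], [Ji] and, under weaker projective conditions, [DM]. The best rates known to us for $n^{-1/2}\max_{k\le n}|S_k-W(k)|$, with $W$ a Brownian motion, are as follows.

* **Hilbert space.** For i.i.d. vectors with $q$ moments and $\lambda_j=j^{-1-2s}$, Götze and Zaitsev [GZ, Example 3] obtain a polynomial rate with exponent below $s(q-2)/(2q(2s+11))$. Their lower bound does not match. Lu, Wu, Xiao and Xu [LWXX] use this coupling to treat $\beta$-mixing series. Kutta and Kokoszka [KK] obtain a polynomial rate for mixing random continuous functions.
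* **Growing dimension $d$.** For independent vectors with well-conditioned covariances, Zaitsev [Za] obtains $d^{15/2+\varepsilon}n^{1/q-1/2}$; see [CMU, Appendix F.3.2] for a recent account of such bounds. Mies and Steland [MS] obtain, up to logarithms, $(d/n)^{1/4-1/(2q)}$ for independent vectors. They obtain $(d/n)^{(q-2)/(6q-4)}$ when the physical dependence coefficients are $O(j^{-3})$.
* **Fixed dimension.** Extending [KMT], Berkes, Liu and Wu [BLW] and Karmakar and Wu [KW] reach $n^{1/q-1/2}$ under dependence. For physical dependence coefficients $O(j^{-1-\chi})$, the multivariate result [KW] requires a nondegenerate covariance and
$$\chi>\frac{q^2-4+(q-2)\sqrt{q^2+20q+4}}{8q},$$
a threshold that grows like $q/4$.

By Burkholder's inequality, physical dependence coefficients $O(j^{-1-\chi})$ imply $A(q,\chi+\frac12)$ up to a constant. So the last two items can be compared directly with our results.

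### 1.3 New results

For $1\le d\le n$, define $\rho(n,d)=\max(\rho_1,\rho_2,\rho_3)$, where
$$\rho_1=\Big(\frac dn\Big)^{1/2-1/q},\qquad \rho_2=\Big(\frac dn\Big)^{\chi},\qquad \rho_3=\Big(\frac{\sqrt d}n\Big)^{\chi/(1+\chi)}.$$
Constants $c,C>0$ depend only on $q$, $\gamma$ and, where it occurs, $s$.

**Theorem 1.** Assume $A(q,\gamma)$. For $n\ge2$ and $1\le d\le n$ there is a Brownian motion $W$ with covariance $\Sigma$ such that
$$n^{-1/2}\Big\|\max_{k\le n}|S_k-W(k)|\Big\|_q\le C\big\{\sqrt{\tau_d}+(\log n)^8\rho(n,d)\big\}.$$

No lower bound on the eigenvalues or their gaps is needed.

**Theorem 2.** For $4\le d\le n$ there is an $\mathbb R^d$-valued sequence satisfying $A(q,\gamma)$ and $\tau_2\le C\rho(n,d)^2$ such that every coupling with a Brownian motion of covariance $\Sigma$ satisfies
$$P\Big(n^{-1/2}\max_{k\le n}|S_k-W(k)|\ge c\,\rho(n,d)(\log d)^{-\gamma-5/2}\Big)\ge c.$$

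**Corollary 3.** Let $s>0$ and define $\kappa$ by
$$\frac1\kappa=\max\Big\{\frac1s+\frac{2q}{q-2},\quad \frac1s+\frac1\chi,\quad \frac1{2s}+1+\frac1\chi\Big\}.$$
Consider the sequences in an infinite-dimensional $H$ that satisfy $A(q,\gamma)$ and $\tau_d\le d^{-2s}$ for all $d\ge1$.

1. The bound of Theorem 1 can be made at most $Cn^{-\kappa}(\log n)^8$.
2. For every large $n$, some such sequence has normalized error at least $cn^{-\kappa}(\log n)^{-\gamma-5/2}$ with probability at least $c$, under every coupling.
3. For each such sequence there is a single $W$ with $|S_n-W(n)|=O(n^{1/2-\kappa}(\log n)^9)$ almost surely.

**Corollary 4.** Suppose $X_i-EX_0$ and $Y_i-EY_0$ satisfy $A(p,\gamma)$ with $p>4$ and $\gamma>1/2$. Put $q=p/2$ and compute $\tau_d$ from $D$. Then $\mathcal G_n$ can be chosen so that
$$\|\mathcal R_n\|_{p/2}\le C\min_{1\le d\le n}\big\{\sqrt{\tau_d}+(\log n)^8\rho(n,d)\big\}.$$
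The right side always tends to zero. If $\tau_d\le d^{-2s}$, it is at most $Cn^{-\kappa}(\log n)^8$, and no larger exponent holds uniformly over this class.

Corollary 4 contains the theorem of Rice and Shum. The general results improve the three groups of results above.

* For $\gamma\ge3/2$, and in particular for i.i.d. data, $\kappa=s(q-2)/(q-2+2qs)$. With $q=4$ and $\lambda_j\asymp j^{-2}$, this is $1/6$. The exponent from [GZ] quoted above is below $1/96$. Combining [MS] with a spectral projection gives $1/10$ under independence and $1/12$ under dependence.
* In $\mathbb R^d$ with $\gamma\ge3/2$, the rate is $(d/n)^{1/2-1/q}$ up to logarithms. For stationary sequences this supplies the coupling asked for in [MS, Section 2], which is optimal in $n$ and has good dependence on $d$.
* In fixed dimension, the rate $n^{1/q-1/2}$ holds up to logarithms as soon as $\chi\ge(q-2)/(q+2)$. For $d\ge4$ this threshold is sharp within $A(q,\gamma)$.

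We do not claim that the logarithmic powers are optimal, and the fixed-dimensional results cited above have no logarithmic loss. Our lower bounds are minimax statements, so their examples depend on $n$. Unlike [KW] and [MS], we treat only stationary sequences.

### 1.4 Method

We reveal the innovations at independent random times and replace the unrevealed part of the path by a Gaussian path. The velocity of this interpolation is estimated in the Haar basis. The key step is to order the Haar–spectral coordinates by interval length times variance.

The dyadic viewpoint comes from [KMT]. Revealing all summands in a common auxiliary time is inspired by [EMZ], and the random order is related to [Ch]. Bounding transport costs by integrating a velocity, and the use of hypercontractivity, follow [LNP] and [Bo]; see also [SS]. The lattice examples for $\rho_1$ and $\rho_2$ adapt an idea of [GZ] and [Zh]. The term $\rho_3$ comes from a different obstruction: a small component of the path can be a function of a large component while being uncorrelated with it.

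## 2. Tools and moment bounds

We use the gluing lemma for couplings and the following five results. In (T1)–(T4), $r\ge2$ and the constants are absolute.

**(T1)** [Pi, Theorem 4.1]. For independent centered Hilbert-valued $U_i$,
$$\Big\|\max_k\Big|\sum_{i\le k}U_i\Big|\Big\|_r\le C\sqrt r\Big(\sum_iE|U_i|^2\Big)^{1/2}+Cr\big\|\max_i|U_i|\big\|_r .$$

**(T2)** [Bu]. The $L^r$ norm of a sub-sum of Hilbert-valued martingale differences is at most $r-1$ times that of the full sum.

**(T3)** [Tr, Theorem 1.1, with the tail integrated]. For independent positive semidefinite $d\times d$ matrices with $\|A_i\|_{\rm op}\le B$,
$$\Big\|\,\big\|\textstyle\sum A_i\big\|_{\rm op}\Big\|_r\le C\big\|\sum EA_i\big\|_{\rm op}+CB(r+\log d).$$

**(T4)** Hypercontractivity [Ja, Chapter 5]. A function of a standard Gaussian vector with chaos expansion $F=\sum F_k$ satisfies $\|F\|_r^2\le\sum(r-1)^k\|F_k\|_2^2$. This holds for vector-valued $F$ too, because the Ornstein–Uhlenbeck kernel is positive.

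**(T5)** Let $U_t,V_t$, $0\le t\le t_*$, be jointly measurable finite-dimensional random vectors with $\sup_t\|V_t\|_q<\infty$. Suppose that
$$Ef(U_t)-Ef(U_0)=\int_0^tE\langle V_s,\nabla f(U_s)\rangle\,ds\qquad(f\in C_c^\infty).$$
Then, for any norm $|\cdot|_*$, the laws of $U_0$ and $U_{t_*}$ have a coupling whose $L^q$ distance in that norm is at most $\int_0^{t_*}\||V_t|_*\|_q\,dt$.

To see (T5), note that the laws of $U_t$ solve the continuity equation with velocity $v_t=E[V_t\mid U_t=\cdot\,]$. The superposition principle [AGS, Theorem 8.2.1] gives a random integral curve of $v_t$ with these marginals. Now apply Minkowski's and Jensen's inequalities.

Write $S_n^*=\max_{k\le n}|S_k|$. Say that $\theta$ has *width* $m$ if $\theta_i$ is a fixed centered function of the innovations in its *window* $(i-m,i]$. Splitting into residue classes modulo $m$ and using (T1) gives
$$\|S_n^*(\theta)\|_q\le C\big(\sqrt{nm}\,\|\theta_0\|_2+n^{1/q}m^{1-1/q}\|\theta_0\|_q\big)\qquad(m\le n).\tag{1}$$
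For all $m$ and $n$, using the triangle inequality when $m>n$, we have
$$\|S_n^*(\theta)\|_q\le C\sqrt{nm}\,\|\theta_0\|_q,\qquad \|S_n(\theta)\|_2\le\sqrt{2nm}\,\|\theta_0\|_2.\tag{2}$$

Under $A(q,\gamma)$, write $\xi=\sum_{\ell\ge0}\xi^\ell$, where
$$\xi_i^0=E_{\{i\}}\xi_i,\qquad \xi_i^\ell=E_{(i-2^\ell,i]}\xi_i-E_{(i-2^{\ell-1},i]}\xi_i .$$
Then $\xi^\ell$ has width $2^\ell$ and $\|\xi_0^\ell\|_q\le C2^{-\gamma\ell}$. By (2),
$$\|S_n^*(\xi)\|_q\le C\sqrt n,\qquad \Big\|S_n^*\Big(\sum_{2^\ell>M}\xi^\ell\Big)\Big\|_q\le C\sqrt n\,M^{-\chi}.\tag{3}$$

The long-run covariance exists for sequences of finite width. Since $\|\operatorname{Cov}U-\operatorname{Cov}V\|_{\rm tr}\le\|U-V\|_2(\|U\|_2+\|V\|_2)$, (3) shows that it exists for $\xi$. We use the seminorm
$$v(\xi)=\lim n^{-1/2}\|S_n(\xi)\|_2=(\operatorname{tr}\Sigma)^{1/2}.$$

**Lemma 5.** Assume $A(q,\gamma)$, and let $\omega=\max(1/q,1-\gamma)<1/2$. For $n=2^L$ with $L\ge1$,
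$$\|S_n^*\|_q\le C\big(\sqrt n\,v(\xi)+L^2n^\omega\big).$$

*Proof.* The variables $S'=E_{[1,N]}S_N$ and $S''=E_{(N,2N]}(S_{2N}-S_N)$ are i.i.d. and centered, and
$$\|S_N-S'\|_q\le\sum_{i\le N}i^{-\gamma}\le CN^\omega.\tag{4}$$
Hence $\sqrt2\|S_N\|_2\le\|S_{2N}\|_2+CN^\omega$. Iterating gives $\|S_N\|_2\le\sqrt N\,v(\xi)+CN^\omega$.

For $x,y\ge0$ we have $(x+y)^q\le x^q+y^q+C(x^{q-1}y+xy^{q-1})$. With independence, this yields $\|S'+S''\|_q\le2^{1/q}\|S'\|_q+C\|S'\|_2$. Therefore
$$\|S_{2N}\|_q\le2^{1/q}\|S_N\|_q+C\big(\sqrt N\,v(\xi)+N^\omega\big).$$
It follows that $\|S_N\|_q\le C(\sqrt N\,v(\xi)+LN^\omega)$ for $N=1,2,4,\dots,n$. Finally, binary expansion of $k$ gives $\|S_n^*\|_q\le\sum_N(n/N)^{1/q}\|S_N\|_q$, summed over the same $N$. ∎

## 3. A coupling for bounded sequences

**Proposition 6.** Let $n=2^L$ with $L\ge1$, and let $d\le n$. Let $\zeta=\sum_{\ell=0}^L\zeta^\ell$ be $\mathbb R^d$-valued, where $\zeta^\ell$ has width $2^\ell$ and $|\zeta_i^\ell|\le2^{-\ell}b_\ell$. Let $\Sigma$ be its long-run covariance, and put
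$$\Lambda=\|\Sigma\|_{\rm op},\qquad b=\max_\ell b_\ell,\qquad h=\max_\ell2^{\ell/2}b_\ell .$$
There is a Brownian motion $W$ with covariance $\Sigma$ such that
$$\Big\|\max_{k\le n}|S_k(\zeta)-W(k)|\Big\|_q\le CL^8\big(b\sqrt d+(h^2\Lambda d)^{1/4}\big).$$

In particular, for i.i.d. vectors bounded by $b$, the error is at most $Cb\sqrt d\,L^8$.

*Proof.* Put $r=qL$ and $\beta_k=10\sum_{\ell\ge k}b_\ell$. Then $\beta_0\le10(L+1)b$ and $2^{k/2}\beta_k\le35h$. After dividing $\zeta$ by a sufficiently large constant times $L^2b+(h^2\Lambda/d)^{1/4}$, we may assume
$$r(L+1)\beta_0^2\le1,\qquad \Lambda2^k\beta_k^2\le d\quad(0\le k\le L).\tag{5}$$
It then suffices to prove the bound $CL^6\sqrt d$.

Since $n^{1/r}\le2$, taking a maximum of at most $n^C$ variables costs only a constant factor in $L^r$. We use this without further comment. Inequalities between symmetric matrices are in the positive semidefinite order.

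### Step 1. Revealing the innovations

Let $(T_j)_{j\in\mathbb Z}$ be independent rate-one exponential clocks, independent of the innovations. Put $B_t=\{j:T_j\le t\}$, and let $\mathcal F_t$ record $B_t$ and $(T_j,\epsilon_j)_{j\in B_t}$. With the clocks held fixed, define
$$\mathsf D_j^t=E_{B_t\cup\{j\}}-E_{B_t\setminus\{j\}},\qquad a_j(t)=\sum_{i\in\mathbb Z}\sum_\ell\mathsf D_j^t\zeta_i^\ell,\qquad \eta_j=a_j(T_j).$$
Only terms whose window contains $j$ contribute, so $|a_j(t)|\le\beta_0$.

Let $F$ be a centered function of finitely many innovations. Given the clocks, the variables $\mathsf D_j^{T_j}F$, arranged by increasing $T_j$, are martingale differences with sum $F$.

Fix $k\ge1$. Let $F_0$ be the sum of the $\zeta_i^\ell$ whose windows lie in $[1,k]$. Let $F_1$ be the sum of those whose windows meet both $[1,k]$ and its complement. There are at most $2^{\ell+1}$ windows of the second kind at level $\ell$, so $|F_1|\le\beta_0$ and $|S_k(\zeta)-F_0|\le\beta_0$. Moreover,
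$$S_k(\eta)=F_0+\sum_{j=1}^k\mathsf D_j^{T_j}F_1 .$$
By (T2) and (5),
$$\|S_k(\eta)-S_k(\zeta)\|_r\le r\beta_0\le C\qquad(k\ge1).\tag{6}$$
The $\eta_j$ are identically distributed. They are centered and uncorrelated, being martingale differences of a sufficiently long sum. So (6) gives $\Sigma=E\,\eta_0\otimes\eta_0$.

Define
$$\Gamma_t=e^{-t}E\,a_0(t)\otimes a_0(t),\qquad \Sigma_t=\int_t^\infty\Gamma_s\,ds .$$
Since $a_0(t)$ does not depend on $T_0$, we have $\Sigma_0=\Sigma$. For $s\ge t$ we have $a_0(t)=E_{B_t\cup\{0\}}a_0(s)$, so $e^t\Gamma_t$ is nondecreasing. Consequently
$$\Gamma_t\le\Sigma_t\le\Sigma,\qquad \operatorname{tr}\Sigma_t\le e^{-t}.\tag{7}$$

Let $a=a(j,x)$ denote $a_j(t)$ with $\epsilon_j$ replaced by $x$. The intensity of the next revealed innovation in $[1,n]$ is
$$\nu=\nu_t=\sum_{1\le j\le n,\ T_j>t}\delta_j\otimes\pi .$$
Both $a$ and $\nu$ are $\mathcal F_t$-measurable. Write $\int_I$ for integration over $j\in I$. Then
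$$\int_{\{j\}}a\,d\nu=0,\qquad E\int_{\{j\}}a\otimes a\,d\nu=\Gamma_t.\tag{8}$$

### Step 2. Localization

Fix $t$; all bounds below are uniform in $t$. Work in an orthonormal eigenbasis of $\Sigma_t+n^{-1}\mathrm{Id}$. Its eigenvalues satisfy $1/n\le\mu_u\le\Lambda+1/n$ for $1\le u\le d$. Put $R_m=\operatorname{diag}(1+m\mu_u)$.

For a dyadic interval $K\subset[1,n]$, let $K^*\subset\mathbb Z$ be the union of $K$ and its two neighbors of the same length. For $j\in K$ with $|K|=2^k$, set
$$a_j^k=E_{K^*}a_j(t),\qquad a^{-1}=0,\qquad y^k=a^k-a^{k-1}.$$
As with $a$, we regard these as functions of $(j,x)$. Given the clocks, $(a_j^k)_k$ is a martingale ending at $a_j^L=a_j(t)$. By (7) and (8),
$$E\int_{\{j\}}g\otimes g\,d\nu\le\operatorname{diag}(\mu_u)\qquad\text{for }g=a^k\text{ or }g=y^k.\tag{9}$$

We claim the deterministic bound
$$\int_K|y^k|^2d\nu\le\beta_k^2\qquad(K\text{ dyadic},\ |K|\le2^k).\tag{10}$$
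It suffices to take $|K|=2^k$, and the case $k=0$ is immediate. Let $F$ be the sum of $(1-E_{K^*})\zeta_i^\ell$ over all windows meeting $K$. The terms with $\ell\le k$ vanish, so $|F|\le4\sum_{\ell>k}b_\ell$. For $j\in K$ we have $a_j-a_j^k=\mathsf D_j^tF$.

Given $\mathcal F_t$, and for $j\notin B_t$, this is the orthogonal projection of $F$ onto the centered functions of $\epsilon_j$. These subspaces are mutually orthogonal, so Bessel's inequality gives
$$\Big(\int_K|a-a^k|^2d\nu\Big)^{1/2}\le4\sum_{\ell>k}b_\ell .$$
Apply this also to the two halves of $K$ at level $k-1$. Since $4+4\sqrt2<10$, (10) follows.

For dyadic $I$, let $\mathcal P_k(I)$ be its partition into dyadic intervals of length $\min(2^k,|I|)$. When $|K|=2^k$, the restrictions of $a^k$, $a^{k-1}$ and $\nu$ to $K$ depend only on the clocks and innovations in $K^*$. Hence $\mathcal P_k(I)$ splits into three classes, within each of which these restrictions are independent.

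Let $\Theta$ be the smallest number at least $1$ such that
$$\int_Ia^k\otimes a^k\,d\nu\le\Theta R_{|I|}\qquad\text{for all dyadic }I\text{ and all }k.\tag{11}$$
The matrices $R_{|I|}^{-1/2}\big(\int_Ky^k\otimes y^kd\nu\big)R_{|I|}^{-1/2}$, for $K\in\mathcal P_k(I)$, have norm at most $\beta_0^2$ by (10). Their means sum to at most $\mathrm{Id}$ by (9). Applying (T3) to each class and using (5), the operator norm of their sum is at most $C$ in $L^r$. Since $a^k\otimes a^k\le(L+1)\sum_ly^l\otimes y^l$, we get
$$\|\Theta\|_r\le CL^2.\tag{12}$$

### Step 3. Concentration of the covariance rate

On $d\times d$ matrices define the transpose-invariant Hilbert norm
$$[A]_N^2=\sum_{u,v}\frac{A_{uv}^2}{\max(1,N\sqrt{\mu_u\mu_v})},$$
and put
$$\Xi=\max_{I\text{ dyadic}}\Big[\int_Ia\otimes a\,d\nu-|I|\Gamma_t\Big]_{|I|}.$$
We claim that
$$\|\Xi\|_r\le CL^3\sqrt d.\tag{13}$$

We have $a\otimes a=\sum_k(a^k\otimes y^k+y^k\otimes a^{k-1})$. Fix $I$, $k$ and $g\in\{a^k,a^{k-1}\}$, and write $y=y^k$ and $N=|I|$. For $K\in\mathcal P_k(I)$, let $m=|K|$ and $A=A_K=\int_Kg\otimes y\,d\nu$. Cauchy–Schwarz, with (10) and (11), gives
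$$\sum_vA_{uv}^2\le\beta_k^2\int_Kg_u^2\,d\nu,\qquad \sum_u\frac{A_{uv}^2}{1+m\mu_u}\le\Theta\int_Ky_v^2\,d\nu.\tag{14}$$
Let $\mu_*=\max_u\mu_u$. By (5), $m\mu_*\beta_k^2\le2d$. The second inequality in (14) therefore implies
$$[A]_N^2\le(1+m\mu_*)\Theta\beta_k^2\le3\Theta d.\tag{15}$$

For a bound in mean, put $\Phi_g=\sum_u\mu_u^{-1}\int_Kg_u^2d\nu$, and define $\Phi_y$ in the same way. By (9) and (10), $E\Phi_g\le md$, $E\Phi_y\le md$ and $\Phi_y\le n$.

We have $N[A]_N^2\le\sum_{u,v}A_{uv}^2/\sqrt{\mu_u\mu_v}$. The pairs with $\mu_u<\mu_v$ contribute at most $\Phi_g$, by the first inequality in (14). For the other pairs,
$$\frac{1+m\mu_u}{\sqrt{\mu_u\mu_v}}\le\frac1{\mu_v}+m\sqrt{\frac{\mu_*}{\mu_v}} .$$
By the second inequality in (14) and Cauchy–Schwarz, they contribute at most
$$\Theta\big(\Phi_y+m\sqrt{\mu_*}\,\beta_k\sqrt{\Phi_y}\big)\le\Theta\big(\Phi_y+\sqrt{2md\,\Phi_y}\big)\le\Theta(2\Phi_y+md).$$
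Hölder's inequality gives $E[\Theta\Phi_y]\le\|\Theta\|_r\,n^{1/r}(md)^{1-1/r}\le CL^2md$. Summing over the $N/m$ blocks,
$$\sum_KE[A_K]_N^2\le CL^2d .$$
Apply (T1) to each of the three classes, using this bound together with (12) and (15). We obtain
$$\Big\|\Big[\sum_K(A_K-EA_K)\Big]_N\Big\|_r\le CL^2\sqrt d .$$
Summing over $k$ and $g$, and maximizing over $I$, proves (13).

### Step 4. The interpolation and its velocity

Let $\mathcal H$ consist of the dyadic intervals in $[1,n]$ of length at least two, together with a second copy of $[1,n]$. Let $\psi_I$ equal $1$ on the left half of $I$, $-1$ on the right half and $0$ elsewhere. For the second copy of $[1,n]$, let $\psi_I\equiv1$. These functions form an orthogonal basis, and each $j$ belongs to exactly $L+1$ members of $\mathcal H$.

For $x\in(\mathbb R^d)^n$, put $\hat x_I=\sum_j\psi_I(j)x_j$ and $|\hat x|_*=\max_I|\hat x_I|$. The inversion formula is $x_j=\sum_I\psi_I(j)\hat x_I/|I|$. In a partial sum, at most $L+1$ of the $\hat x_I$ have a nonzero coefficient, and each coefficient has modulus at most one. Thus
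$$\max_{k\le n}\Big|\sum_{j\le k}x_j\Big|\le(L+1)|\hat x|_*.\tag{16}$$

Let $\mathsf M_t$ be the transform of $(\eta_j1_{\{T_j\le t\}})_{1\le j\le n}$. Take a standard Gaussian vector $Z=(Z_I)_{I\in\mathcal H}$, with $Z_I\in\mathbb R^d$, independent of everything else. Define
$$G_{t,I}=\big((1+|I|/n)\mathrm{Id}+|I|\Sigma_t\big)^{1/2}Z_I,\qquad U_t=\mathsf M_t+G_t .$$

When $\epsilon_j=x$ is revealed, $\mathsf M$ jumps by $\Delta=(\psi_I(j)a(j,x))_I$. Put $Q=\int\Delta\otimes\Delta\,d\nu$ and $\bar Q=EQ$. By (8), $\bar Q$ is block diagonal with blocks $|I|\Gamma_t$, so $\frac d{dt}\operatorname{Cov}G_t=-\bar Q$.

Let $f\in C_c^\infty$. Apply the compensation formula for the finitely many jumps of $\mathsf M$ to the function $(t,z)\mapsto Ef(z+G_t)$. This shows that $Ef(U_t)$ is absolutely continuous, with
$$\frac d{dt}Ef(U_t)=E\int\big(f(U_t+\Delta)-f(U_t)\big)d\nu-\frac12\sum_{\alpha,\alpha'}\bar Q_{\alpha\alpha'}E\,\partial_\alpha\partial_{\alpha'}f(U_t).\tag{17}$$

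At the fixed time $t$, use the coordinates $\alpha=(I,u)$ given by the eigenbasis of Step 2. Then $G_{t,\alpha}=\sigma_\alpha Z_\alpha$, where $\sigma_{I,u}^2=1+|I|\mu_u$. Order the coordinates linearly so that
$$(J,v)\preceq(I,u)\quad\Longrightarrow\quad |J|\sigma_{J,v}^2\ge|I|\sigma_{I,u}^2.\tag{18}$$
The basis and the order are deterministic, and can be chosen measurably in $t$.

For $0\le\theta\le1$, let $w^{\alpha,\theta}$ have coordinate $\Delta_{\alpha'}/\sigma_{\alpha'}$ at each $\alpha'\prec\alpha$, coordinate $\theta\Delta_\alpha/\sigma_\alpha$ at $\alpha$, and zeros elsewhere. Add the coordinates of $\Delta$ one at a time in this order, and shift the Gaussian density. Writing $E_Z$ for integration over $Z$, we get
$$E_Z\big[f(U_t+\Delta)-f(U_t)\big]=\sum_\alpha\Delta_\alpha\int_0^1E_Z\Big[\partial_\alpha f(U_t)\,e^{\langle w^{\alpha,\theta},Z\rangle-|w^{\alpha,\theta}|^2/2}\Big]d\theta .$$

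Write $e^{\langle w,Z\rangle-|w|^2/2}=1+\langle w,Z\rangle+\mathcal E(w)$. The constant term vanishes after integration against $\nu$, by (8). In the last term of (17), use the symmetry of $\bar Q$ to keep only the pairs $\alpha'\preceq\alpha$, and integrate by parts in $Z_{\alpha'}$. The result is
$$\frac d{dt}Ef(U_t)=E\langle V'+V'',\nabla f(U_t)\rangle,\tag{19}$$
where
$$V'_\alpha=\sum_{\alpha'\preceq\alpha}c_{\alpha\alpha'}(Q-\bar Q)_{\alpha\alpha'}\frac{Z_{\alpha'}}{\sigma_{\alpha'}},\qquad V''_\alpha=\int_0^1\!\!\int\Delta_\alpha\,\mathcal E(w^{\alpha,\theta})\,d\nu\,d\theta .$$
Here $c_{\alpha\alpha}=1/2$, and $c_{\alpha\alpha'}=1$ otherwise.

### Step 5. Bounding the velocity

*The term $V'$.* The $(I,J)$ block of $Q-\bar Q$ vanishes unless $I$ and $J$ are nested. In that case let $K=I\cap J$. The product $\psi_I\psi_J$ equals a constant $\pm1$ on each half of $K$, so the block has $[\cdot]_{|K|}$-norm at most $2\Xi$.

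If $(J,v)\preceq(I,u)$, then (18) gives
$$\sigma_{J,v}^2\ge\max\Big(1,\frac{|I|}{|J|}\Big),\qquad \sigma_{J,v}^4\ge\frac{|I|}{|J|}\sigma_{I,u}^2\sigma_{J,v}^2\ge|I|^2\mu_u\mu_v .$$
Together these say that
$$\sigma_{J,v}^2\ge\frac{|I|}{|K|}\max\big(1,|K|\sqrt{\mu_u\mu_v}\big).$$
Therefore
$$E_Z|V_I'|^2\le4\Xi^2\sum_{J\in\mathcal H}\frac{|I\cap J|}{|I|}=4(L+1)\Xi^2 .$$
By (T4) and (13), $\|V_I'\|_r\le CL^4\sqrt d$.

*The term $V''$.* By Minkowski's inequality, it suffices to bound the integrand $V''(\theta)$ for each fixed $\theta$. Write $w^\alpha=w^{\alpha,\theta}$, and let a tilde denote a second integration variable. By (5), $|w^\alpha|^2\le(L+1)\beta_0^2\le1/r$. Cauchy–Schwarz over the $L+1$ nonzero blocks of $\Delta$, followed by (11), gives
$$\int\langle z,w^\alpha\rangle^2d\nu\le(L+1)\Theta|z|^2\qquad\text{for every }z.\tag{20}$$

For $k\ge2$, the $k$th chaos components of $\mathcal E(w)$ and $\mathcal E(\tilde w)$ have covariance $\langle w,\tilde w\rangle^k/k!$, and the lower components vanish. Also $|\sum_{k\ge2}x^k/k!|\le x^2$ for $|x|\le1$. So (T4) gives, with sums over $\alpha=(I,u)$, $1\le u\le d$,
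$$\begin{aligned}
\big(E_Z|V_I''(\theta)|^r\big)^{2/r}
&\le r^2\sum_\alpha\iint|\Delta_\alpha\tilde\Delta_\alpha|\,\langle w^\alpha,\tilde w^\alpha\rangle^2\,d\nu\,d\tilde\nu\\
&\le r^2(L+1)\Theta\sum_\alpha\int\Delta_\alpha^2\sum_{(J,v)\preceq\alpha}\frac{\Delta_{J,v}^2}{\sigma_{J,v}^2}\,d\nu .
\end{aligned}$$
The second line uses $2|\Delta_\alpha\tilde\Delta_\alpha|\le\Delta_\alpha^2+\tilde\Delta_\alpha^2$ and (20).

By (11), $\int\sum_v\Delta_{J,v}^2\sigma_{J,v}^{-2}\,d\nu\le\Theta d$ for every $J$. We split the last double sum into two parts.

* If $|J|\le|I|$, then (18) lets us replace $\sigma_{J,v}^2$ by $\sigma_\alpha^2$. Since $|\Delta|^2\le(L+1)\beta_0^2$, these terms total at most $(L+1)\beta_0^2\Theta d$.
* If $|J|>|I|$, only the at most $L+1$ members $J\supset I$ contribute. Since $|\Delta_I|\le\beta_0$, these terms also total at most $(L+1)\beta_0^2\Theta d$.

By (5), the conditional bound is at most $CL^2\Theta^2d$. With (12), we get $\|V_I''\|_r\le CL^3\sqrt d$.

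Maximizing over $I$, we conclude that
$$\big\||V'+V''|_*\big\|_q\le CL^4\sqrt d.\tag{21}$$

### Step 6. Conclusion

Take $t_*=qL$. By (19), (21) and (T5), the laws of $U_0$ and $U_{t_*}$ can be coupled within $CL^5\sqrt d$ in $L^q(|\cdot|_*)$.

In law, $U_0$ is the transform of $n$ i.i.d. $N(0,\Sigma)$ vectors plus an independent Gaussian vector with covariance at most $2\,\mathrm{Id}$. By (7), $G_{t_*}$ has covariance at most $3\,\mathrm{Id}$. Each of these two Gaussian errors has $L^q(|\cdot|_*)$ norm at most $C\sqrt{Ld}$. Finally,
$$\big\||\mathsf M_{t_*}-\hat\eta|_*\big\|_q\le\sum_{j=1}^nP(T_j>t_*)^{1/q}=ne^{-L}\le1 .$$
Glue these couplings and apply (16) and (6). The total error is at most $CL^6\sqrt d$. Independent Brownian bridges extend the Gaussian random walk to a Brownian motion. ∎

## 4. Proof of Theorem 1

Rounding $n$ up, we may assume $n=2^L$. Put $\rho=\rho(n,d)$ and $M=\rho^{-1/\chi}$. Then $1\le M\le n/d$ and $1\le n^\omega\le\rho\sqrt n$. Let $\Pi$ be the projection onto $d$ leading eigenvectors of $\Sigma$, or the identity if $\dim H<d$. The sequences $\Pi\xi$ and $(1-\Pi)\xi$ satisfy $A(q,\gamma)$, and $v((1-\Pi)\xi)=\sqrt{\tau_d}$.

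**Truncation.** For $m=2^\ell\le M$, put
$$t_m=m^{-\gamma}(M/m)^{2\chi/(q-2)}.$$
Let $\zeta_i^\ell$ be $\Pi\xi_i^\ell1_{\{|\xi_i^\ell|\le t_m\}}$ minus its mean. Put $\zeta=\sum_{2^\ell\le M}\zeta^\ell$ and $\theta^\ell=\Pi\xi^\ell-\zeta^\ell$. Then
$$\|\theta_0^\ell\|_q\le Cm^{-\gamma},\qquad \|\theta_0^\ell\|_2\le\|\xi_0^\ell\|_q^{q/2}t_m^{1-q/2}\le C\rho m^{-1/2}.$$
Since $n^{1/q}m^{1-1/q-\gamma}\le n^\omega$, (1) and (2) give $\|S_n^*(\theta^\ell)\|_q\le C\rho\sqrt n$ and $v(\theta^\ell)\le C\rho$. Now
$$\xi-\zeta=(1-\Pi)\xi+\sum_{2^\ell\le M}\theta^\ell+\sum_{2^\ell>M}\Pi\xi^\ell .$$
Use Lemma 5 for the first term and (3) for the last. We obtain
$$n^{-1/2}\|S_n^*(\xi-\zeta)\|_q+v(\xi-\zeta)\le C(\sqrt{\tau_d}+L^2\rho).\tag{22}$$

**Coupling the truncated sequence.** Apply Proposition 6 with $b_\ell=2mt_m$ for $m=2^\ell\le M$, and $b_\ell=0$ otherwise. By (2), $\Lambda\le v(\zeta)^2\le C$. Both $mt_m$ and $m^{3/2}t_m$ are constant multiples of powers of $m$, so their maxima on $[1,M]$ occur at endpoints. Thus
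$$b\le2\max\big(\rho^{-2/(q-2)},\,\rho\sqrt M\big),\qquad h\le2\max\big(\rho^{-2/(q-2)},\,\rho M\big).$$
The inequalities $\rho\ge\rho_1$, $\rho\ge\rho_2$ and $\rho\ge\rho_3$ say, respectively, that
$$\rho^{-2/(q-2)}\le\rho\sqrt{n/d},\qquad M\le n/d,\qquad M\le\rho n/\sqrt d .$$
Since $\rho\sqrt n\ge1$, it follows that $b\sqrt d\le2\rho\sqrt n$ and $h\sqrt d\le2\rho^2n$. So $S(\zeta)$ can be coupled within $CL^8\rho\sqrt n$ to a Brownian motion $\widetilde W$ having the long-run covariance of $\zeta$.

**Restoring the covariance.** The long-run covariance of the pair $(\xi,\zeta)$ in $H\oplus H$ defines a Brownian motion $(W,\widetilde W)$ with the required marginals. The covariance of $W(1)-\widetilde W(1)$ has trace $v(\xi-\zeta)^2$. Doob's inequality and the equivalence of Gaussian moments give
$$\Big\|\max_{k\le n}|W(k)-\widetilde W(k)|\Big\|_q\le C\sqrt n\,v(\xi-\zeta).$$
Glue the couplings and use (22). ∎

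## 5. Proof of Theorem 2

We give one example for each $\rho_i$, and use the one for which $\rho_i=\rho:=\rho(n,d)$. It suffices to verify $A(q,\gamma)$ up to a constant, which can then be divided out.

### The terms $\rho_1$ and $\rho_2$

Let $\theta_i$ be i.i.d., equal to each of the $2d$ signed coordinate vectors with probability $1/(4n)$, and zero otherwise. Put
$$\xi_i=\frac am\sum_{l=0}^{m-1}\theta_{i-l},$$
where $a>0$, $m-1\le\delta n/d$, and $\delta$ is a small absolute constant. Then $\Sigma=a^2\mathrm{Id}/(2n)$, and $W(n)/a$ has independent $N(0,1/2)$ coordinates.

The squared distance from $W(n)/a$ to $\mathbb Z^d$ is at most $d/4$ and has mean $2c_0d$, for an absolute $c_0>0$. It is therefore at least $c_0d$ with probability at least $4c_0$.

The vector $S_n/a$ differs from $\sum_{i=1}^n\theta_i\in\mathbb Z^d$ by a combination of at most $2(m-1)$ of the $\theta_i$, with coefficients in $[-1,1]$. This difference has second moment at most $\delta$. For small $\delta$, Chebyshev's inequality gives
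$$P\big(|S_n-W(n)|\ge ca\sqrt d\big)\ge c$$
under every coupling. We make two choices of $a$ and $m$.

* Take $m=1$ and $a=(n/d)^{1/q}$. The sequence is i.i.d., $\|\xi_0\|_q\le1$, and $a\sqrt{d/n}=\rho_1$.
* Take $m=\lceil\delta n/d\rceil$ and $a=m^{1-\gamma}$. By (T1), $\|\xi_0\|_{2q}\le Cm^{-\gamma}$. Since $\xi$ has width $m$, even $A(2q,\gamma)$ holds up to a constant. Here $a\sqrt{d/n}\asymp\rho_2$.

In both cases $\operatorname{tr}\Sigma=a^2d/(2n)\le C\rho^2$.

### The term $\rho_3$

Suppose $\rho=\rho_3$. Then $M=\rho^{-1/\chi}$ satisfies $M^{1+\chi}=n/\sqrt d$ and $1\le M\le n/d$. Put
$$k=\lfloor\log_2d\rfloor-1,\qquad m_0=\lceil M\rceil,\qquad m=km_0 .$$
We have $d/4<2^k\le d/2$ and $m\le2kn/d\le n/2$.

Let $\epsilon_i=(g_i,g_i')$ be standard Gaussian in $\mathbb R^2$. Define $z_i\in\mathbb R^{k+1}$ by
$$z_i^{(0)}=m_0^{-1/2}\sum_{i-m_0<j\le i}g_j,\qquad z_i^{(l)}=m_0^{-1/2}\sum_{i-lm_0<j\le i-(l-1)m_0}g_j'\quad(1\le l\le k).$$
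For $\varsigma\in\{\pm1\}^k$, let
$$\phi_\varsigma(z)=\min\Big\{1,\big(\min_{1\le l\le k}\varsigma_lz^{(l)}\big)_+\Big\},\qquad F_\varsigma(z)=(\cos z^{(0)}-e^{-1/2})\,\phi_\varsigma(z).$$
Both functions vanish unless $(z^{(1)},\dots,z^{(k)})$ has sign pattern $\varsigma$. They are Lipschitz in the maximum norm, with constants $1$ and $3$. Set
$$\xi_i=\big(g_i,\ g_i',\ m^{-\gamma}F(z_i)\big)\in\mathbb R^{2+2^k}\subset\mathbb R^d .$$
This sequence is centered and has width $m$, and $|F|\le2$. So it satisfies $A(2q,\gamma)$ up to a constant.

The vector $F(z_i)$ is uncorrelated with every $g_j$, because cosine is even. It is uncorrelated with every $g_j'$, because its first factor is centered and independent of $g'$. Hence $\Sigma=\mathrm{Id}_2\oplus\Sigma''$. Write $S=(S',S'')$ and $W=(W',W'')$ accordingly. The processes $W'$ and $W''$ are independent.

**The size of $\Sigma''$.** With $\varrho_i=(1-|i|/m_0)_+$,
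$$\operatorname{tr}\Sigma''=m^{-2\gamma}\sum_{i\in\mathbb Z}e^{-1}(\cosh\varrho_i-1)\,E\langle\phi(z_0),\phi(z_i)\rangle .$$
Every term is nonnegative. With probability at least $1/2$ we have $\min_{l\ge1}|z_0^{(l)}|\ge1/(2k)$, so $E|\phi(z_0)|^2\ge1/(8k^2)$. Also $E|\phi(z_0)-\phi(z_i)|^2\le4k|i|/m_0$. Thus each term of the sum with $|i|\le cm_0/k^3$ is at least $c/k^2$, and
$$c\rho^2k^{-2\gamma-5}\le\operatorname{tr}\Sigma''\le C\rho^2.\tag{23}$$
In particular, $\tau_2\le C\rho^2$.

**The obstruction.** For a path $x:\{0,\dots,n\}\to\mathbb R^2$, compute $z_i(x)$ from its increments as above, and put
$$\Psi(x)=m^{-\gamma}\sum_{m<i\le n}F(z_i(x)).$$
Then $S_n''-S_m''=\Psi(S')$, whereas $U=W''(n)-W''(m)$ is independent of $\Psi(W')$.

The Paley–Zygmund inequality gives $P(|U|^2\ge\frac12E|U|^2)\ge1/12$. By symmetry, $P(|U-y|\ge t)\ge\frac12P(|U|\ge t)$ for every fixed $y$. So (23) shows that, with probability at least $1/24$,
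$$|U-\Psi(W')|\ge c\sqrt n\,\rho\,k^{-\gamma-5/2}.\tag{24}$$

Let $N_\varsigma(x)$ count the indices $i\in(m,n]$ at which $z_i(x)$ has sign pattern $\varsigma$. For $x=S'$ or $x=W'$, each pattern has probability $2^{-k}$, and patterns at distance at least $m$ are independent. Hence
$$E|N(x)|^2\le n^22^{-k}+2mn\le Ckn^2/d .$$
So $|N(S')|+|N(W')|\le Cn\sqrt{k/d}$ with probability at least $47/48$.

Let $R=\max_{j\le n}|S_j-W(j)|$. On the last event, the Lipschitz and support properties of the $F_\varsigma$ give
$$|\Psi(S')-\Psi(W')|\le\frac{CR}{m^\gamma\sqrt{m_0}}\big(|N(S')|+|N(W')|\big)\le CR\,k^{1/2-\gamma}M^{-1-\chi}\frac n{\sqrt d}\le CR .$$
Since $|U-\Psi(S')|\le2R$, comparison with (24) gives $R\ge c\sqrt n\,\rho\,k^{-\gamma-5/2}$ with probability at least $1/48$. ∎

## 6. Proofs of the corollaries

**Corollary 3.** Take $d=\lceil n^{\kappa/s}\rceil\le n$. The three terms defining $1/\kappa$ ensure, respectively, that $\rho_1$, $\rho_2$ and $\rho_3$ are $O(n^{-\kappa})$. The term attaining the maximum gives exactly this order. Thus $\rho(n,d)\asymp d^{-s}\asymp n^{-\kappa}$, and Theorem 1 gives part 1.

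For this $d$, the example of Theorem 2 has $\tau_j\le Cd^{-2s}\le Cj^{-2s}$ for $2\le j<d$. It has $\tau_j=0$ for $j\ge d$, and $\tau_1\le C$. A constant multiple of it lies in the class, which proves part 2.

For part 3, replace $\xi_i$ by $E_{I_k}\xi_i$ on each block $I_k=(2^k,2^{k+1}]$. As in (4), this changes the partial sums of the block, uniformly, by at most $C2^{k\omega}\le C2^{k(1/2-\kappa)}$ in $L^q$. The new blocks are independent. By part 1, they can be coupled independently with Brownian pieces, which we concatenate. The maximal error on block $k$ has $L^q$ norm at most $C2^{k(1/2-\kappa)}k^8$. By Markov's inequality and the Borel–Cantelli lemma, it is eventually at most $2^{k(1/2-\kappa)}k^9$. Summing over blocks proves part 3. ∎

**Corollary 4.** We may assume $EX_0=EY_0=0$. Put $\xi_i=X_i\otimes Y_i-C_{XY}$. By Hölder's inequality,
$$\|X_0\otimes Y_0-E_{(-m,0]}X_0\otimes E_{(-m,0]}Y_0\|_q\le2m^{-\gamma}.$$
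The approximant depends only on the innovations in $(-m,0]$, so $\xi/4$ satisfies $A(q,\gamma)$. Moreover,
$$n\hat C(k/n)-kC_{XY}-S_k(\xi)=k\bar X\otimes\bar Y-\bar X\otimes S_k(Y)-S_k(X)\otimes\bar Y.\tag{25}$$
By (3), applied to $X$ and $Y$ in $L^p$, the maximum over $k\le n$ of the right side has $L^q$ norm at most $C$.

Take $W$ from Theorem 1 and set $\mathcal G_n(x)=W(nx)/\sqrt n$. The largest oscillation of $W$ between consecutive integers in $[0,n]$ has $L^q$ norm at most $Cn^{1/q}\le C\sqrt n\,\rho(n,d)$. This proves the upper bound. The choice $d=\lceil\sqrt n\rceil$ shows that it tends to zero, and $d=\lceil n^{\kappa/s}\rceil$ gives the stated rate.

For optimality, embed the examples of Section 5 in $L^2[0,1]$. Fix a unit vector $f$, and adjoin independent uniform signs $\varsigma_i$ to the innovations. In the first example, take
$$X_i=\varsigma_i\,\xi_i/|\xi_i|^{1/2},\qquad Y_i=\varsigma_i|\xi_i|^{1/2}f,$$
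with $0/0=0$. In the other two, take $X_i=\varsigma_i\xi_i$ and $Y_i=\varsigma_if$.

In each case, both series satisfy $A(2q,\gamma)$ up to a constant, and $X_i\otimes Y_i=\xi_i\otimes f$. The correction (25) is bounded in $L^q$, so it is negligible compared with $n^{1/2-\kappa}(\log n)^{-\gamma-5/2}$. The lower bound of Corollary 3 therefore holds for $\mathcal R_n$ as well. ∎
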